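\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\emptyword}{\lambda}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\occ}[2]{|#1|_{#2}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the characterization of\\
       finite-state independent normal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \'Alvarez, Becher and Carton characterized the finite-state independent
  pairs of normal words by fair runs, by selectors and by shufflers.  We
  give a short, self-contained proof of their theorem.  A bias in a run is
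  exposed by exchanging two symbols at one state.  Conversely, one
  application of Jensen's inequality shows that a fair run cannot compress.
  A short construction of a computable independent pair follows.
\end{abstract}

\section{Introduction and statement of results}

An infinite word is \emph{normal}, in the sense of Borel~\cite{Borel}, when
in the limit no block is more frequent in it than another block of the same
length.  Becher, Carton and Heiber~\cite{BCH} call two normal words
\emph{finite-state independent} when no finite automaton compresses either of
them, even with free use of the other on a second tape.

\'Alvarez, Becher and Carton~\cite{ABC} found three descriptions of this
relation that do not mention compression.  The first asks that runs be
\emph{fair}: an automaton reading the two words must visit its states as
often as it would on random inputs.  The second asks that normality survive
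\emph{selecting} symbols of one word with the help of the other.  The third
asks that it survive \emph{shuffling} the two words.

\begin{theorem}[Characterization Theorem~\cite{ABC}] \label{thm:charac}
  For normal words $x \in A^\omega$ and $y \in B^\omega$, statements (1), (2)
  and~(3) are equivalent.  When $A = B$, they are also equivalent to~(4).
  \begin{enumerate}[(1)] \itemsep0cm
  \item $x$ and $y$ are finite-state independent.
  \item Each deterministic two-tape automaton has a fair run on $(x,y)$.
  \item Each oblivious selector has a normal output, both on $(x,y)$ and on
    $(y,x)$.
  \item Each shuffler has a normal output on $(x,y)$.
  \end{enumerate}
\end{theorem}

We give a simpler proof of this theorem.  The only earlier proof we know is
the original one.  Pulari~\cite{Pulari} uses the theorem without reproving
it, and the work on conditional normality in~\cite{NPS,Shen} concerns an
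oracle read in step with the input.  Here the two heads drift apart in a way
that depends on the inputs.  In~\cite{ABC} this drift is handled by looking
ahead on the tapes.  Two arguments make that unnecessary.

The first leads from independence to fairness.  At this point \cite{ABC}
builds a compressor from a family of codes for runs, one code for each state
and each look-ahead.  We merely copy~$x$, exchanging two symbols whenever the
automaton is in one chosen state.  Given~$y$, this can be undone, so the copy
is incompressible and its symbols are equally frequent.  So are those of~$x$.
Subtracting the two counts shows that the two transitions concerned are used
equally often.  The same lemma settles the implication from~(4), for which
\cite{ABC} builds another compressor.

The second leads back from fairness to independence.  Here \cite{ABC} counts
compressible blocks along the given run.  This requires automata with buffers
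on both tapes, their connectivity, their stationary distributions, and a
bound from~\cite{BCH} on the speed of the oracle head.  We observe that the
compression ratio of a fair run depends only on the stationary distribution.
It can therefore be computed on a random run, where Jensen's inequality
bounds it in one line.

We have not found these two arguments in the literature.  The other
ingredients are known.  Lemma~\ref{lem:kraft} is a two-tape form of the
generalized Kraft inequality of Ziv and Lempel~\cite{ZL} (see~\cite{Merhav}
for recent variants), and the cut-and-paste remark behind it is also used
in~\cite{ABC}.  From~\cite{ABC} we take as well the idea of counting
transitions, the limit argument of Lemma~\ref{lem:fair}, the selection at a
single state, and the conversion of an automaton into a shuffler.  For one
tape, fairness is due to Schnorr and Stimm~\cite{SS} and selection to
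Agafonov~\cite{Agafonov}.  Later proofs use incompressibility~\cite{BH} or
Markov chains~\cite{Carton,BGP}.  We assume none of these results.  Apart
from convexity, we use only two textbook facts, Kraft's condition for prefix
codes and the existence and uniqueness of stationary distributions.

The condition on transitions at the center of the proof also gives a quick
route to the second theorem of~\cite{ABC}.

\begin{theorem}[\cite{ABC}] \label{thm:algorithm}
  Over every alphabet, some pair of finite-state independent normal words is
  computable.
\end{theorem}

Section~\ref{sec:primary} fixes the definitions and proves the facts we need
on compressors.  Section~\ref{sec:def} treats fair runs, selectors and
shufflers.  Theorem~\ref{thm:charac} is proved in Section~\ref{sec:proof} and
Theorem~\ref{thm:algorithm} in Section~\ref{sec:algorithm}.
Section~\ref{sec:open} recalls two open problems.

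\section{Primary definitions} \label{sec:primary}

The alphabets $A$ and~$B$ are finite and have at least two symbols.  The
empty word is~$\emptyword$, the prefix of length~$m$ of~$z$ is $z[1..m]$, and
$\occ{w}{a}$ counts the symbols~$a$ in~$w$.  Logarithms are in base~$|A|$.

\subsection{Normality}

A word $z \in A^\omega$ is \emph{simply normal} if
$\occ{z[1..m]}{a} = m/|A| + o(m)$ for all $a \in A$.  It is \emph{normal} if,
for every $\ell \ge 1$, cutting it into consecutive blocks of length~$\ell$
gives a simply normal word over~$A^\ell$.

\subsection{Automata}

All automata are finite and deterministic.  A \emph{two-tape automaton} has
an initial state and a partition $Q = Q_1 \cup Q_2$ of its states.  A state
in~$Q_1$ reads the next symbol of the first tape and has one outgoing
transition for each $a \in A$.  A state in~$Q_2$ does the same with the
second tape and~$B$.  A \emph{one-tape automaton} has no second tape, and
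$Q = Q_1$.  A \emph{transducer} is an automaton in which every transition
also writes a word of~$A^*$.  We write $p \trans{u,v|w} q$ for a finite run
from $p$ to~$q$ that reads $u$ and~$v$ and writes~$w$.  Its length is
$|u|+|v|$.

A pair $(x,y)$ of infinite words determines one infinite run from the initial
state.  We call this run \emph{exhaustive} if it reads each input entirely,
as the run of a one-tape automaton always does.  The run of a
transducer~$\mathcal{T}$ is \emph{accepting} if it is exhaustive and its
output is infinite.  In that case the output is denoted by
$\mathcal{T}(x,y)$, or by $\mathcal{T}(x)$ for one tape.

Our two-tape automata and transducers are the $2$-deterministic $2$-automata
and $3$-automata of~\cite{ABC}, taken to be complete.  This costs nothing.
Missing transitions can be sent to a sink that reads only the first tape and,
in a one-tape transducer, writes nothing.  No run is lost and no accepting
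run is created.

\subsection{Finite-state independence}

A two-tape transducer~$\mathcal{C}$ is a \emph{compressor} if, for each~$y$,
the partial map $x \mapsto \mathcal{C}(x,y)$ is one-to-one.  Suppose that its
run on $(x,y)$ is accepting, and that the first $n$ transitions read~$u_n$
from~$x$ and write~$w_n$.  Put
\[
  \rho_{\mathcal{C}}(x/y) = \liminf_{n\to\infty} \frac{|w_n|}{|u_n|},
  \qquad
  \rho(x/y) = \inf_{\mathcal{C}} \rho_{\mathcal{C}}(x/y),
\]
the infimum being over all such compressors.  Deleting the second tape from
these definitions gives one-tape compressors and the ratios
$\rho_{\mathcal{C}}(x)$ and~$\rho(x)$.  Both $\rho(x)$ and $\rho(x/y)$ are at
most~$1$, since one can copy~$x$, reading the tapes alternately if there are
two.\footnote{One may also admit compressors with another output
  alphabet~$D$, each output symbol counting for $\log |D|$ in~$|w|$.  With
  this convention the lower bounds below hold with the same proofs.}

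\begin{definition}[\cite{BCH}]
  The words $x$ and~$y$ are \emph{finite-state independent} if
  $\rho(x/y) = \rho(x) > 0$ and $\rho(y/x) = \rho(y) > 0$.
\end{definition}

All our lower bounds on compression come from the next lemma.  It applies to
one-tape compressors too, with $v$ empty.

\begin{lemma} \label{lem:kraft}
  Let $\gamma$ be an accepting run of a compressor.  Let $\Gamma_n$ be the
  set of all runs $p \trans{u,v|w} q$ of length~$n$ such that the states $p$
  and~$q$ occur in~$\gamma$.  There is a polynomial~$P$ such that, for
  all~$n$,
  \[
    \sum_{\Gamma_n} |B|^{-|v|}\,|A|^{-|w|} \le P(n).
  \]
\end{lemma}

\begin{proof}
  Take two runs in~$\Gamma_n$ with the same $p,q,v,w$.  Extend both on the
  left by one prefix of~$\gamma$ ending at~$p$, and on the right by one
  suffix of~$\gamma$ starting at~$q$.  This gives two accepting runs with the
  same second input and the same output, hence with the same first input.
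  Both words~$u$ have length $n-|v|$, so they are equal and the two runs
  coincide.  Thus $(p,q,v,w)$ determines the run.

  Let $K$ bound the number of symbols written by a transition.  The sum of
  $|B|^{-|v|}$ over all words~$v$ of a given length is~$1$, and similarly
  for~$w$.  So we can take $P(n) = |Q|^2(n+1)(Kn+1)$.
\end{proof}

The following is part of the classical theorem that the normal words are the
incompressible ones~\cite{SS,Dai,BH}.  It is quoted as background
in~\cite{ABC}, and we include a proof for completeness.

\begin{proposition} \label{pro:classical}
  If $z \in A^\omega$ is normal, then $\rho(z) = 1$.  If $z$ is not simply
  normal, then $\rho(z) < 1$.
\end{proposition}

\begin{proof}
  Let $z$ be normal, and cut an accepting run of a compressor~$\mathcal{C}$
  on~$z$ into pieces of length~$n$.  For $u \in A^n$, let $L(u)$ be the least
  output length of a piece reading~$u$, and let $\bar{L}$ be the mean of~$L$
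  over~$A^n$.  Normality gives $\rho_{\mathcal{C}}(z) \ge \bar{L}/n$.
  Jensen's inequality and Lemma~\ref{lem:kraft} give
  $|A|^{n-\bar{L}} \le \sum_u |A|^{-L(u)} \le P(n)$.  Hence
  $\rho_{\mathcal{C}}(z) \ge 1 - (\log P(n))/n$, which tends to~$1$.

  If $z$ is not simply normal, the frequencies of the symbols tend, along
  some sequence of prefixes, to a non-uniform distribution~$f$.  Its entropy
  is less than~$1$, so $h = -\sum_a f(a)\log\nu(a) < 1$ for a positive
  distribution~$\nu$ close enough to~$f$.  A prefix code over~$A$ with
  lengths~$l_i$ exists whenever $\sum_i |A|^{-l_i} \le 1$ (Kraft,
  see~\cite[Chapter~5]{CT}).  So there is one that gives each block
  $a_1\cdots a_k \in A^k$ a codeword of length
  $\lceil -\sum_i \log\nu(a_i)\rceil$.  Encoding block by block is a
  compressor whose ratio on~$z$ is at most $h+1/k$.  This is less than~$1$
  for large~$k$.
\end{proof}

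In particular, two normal words $x$ and~$y$ are finite-state independent
exactly when $\rho(x/y) = \rho(y/x) = 1$.

\section{Fairness, selecting and shuffling} \label{sec:def}

\subsection{Fairness}

An automaton becomes a Markov chain when each state chooses one of its
outgoing transitions uniformly at random.  Let $M$ be the matrix of this
chain.  A strongly connected component is \emph{recurrent} if no transition
leaves it.  A recurrent component carries exactly one probability
vector~$\pi$ with $\pi M = \pi$, and this vector is positive on the whole
component~\cite{Seneta}.  This defines $\pi(q)$ for the states of the
recurrent components.  For the other states, put $\pi(q) = 0$.

For an infinite run~$\gamma$, let $\occ{\gamma[1..n]}{\tau}$ be the number of
times the transition~$\tau$ is used in the first $n$ steps, and let
$\occ{\gamma[1..n]}{q}$ be the number of these steps that start at the
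state~$q$.

\begin{definition}
  The run~$\gamma$ is \emph{fair} if $\occ{\gamma[1..n]}{q}/n \to \pi(q)$ for
  every state~$q$ occurring in it.  It is \emph{balanced at a state~$p$} if
  \[
    \occ{\gamma[1..n]}{\tau} - \occ{\gamma[1..n]}{\tau'} = o(n)
  \]
  for all transitions $\tau,\tau'$ leaving~$p$.  It is \emph{balanced} if
  this holds at every state.  A pair $(x,y)$ is \emph{balanced} if the run of
  every two-tape automaton on it is balanced.
\end{definition}

A fair run ends in a recurrent component~$R$ and visits every state of~$R$.
Indeed, the frequencies of its states add up to~$1$, so it visits a state
with $\pi(q) > 0$, and it never leaves the component~$R$ of that state.  The
states of~$R$ that it visits then have total weight~$1$ under~$\pi$, so none
is missing.

\begin{lemma} \label{lem:fair}
  Every balanced run is fair.
\end{lemma}

\begin{proof}
  Put $f_n(q) = \occ{\gamma[1..n]}{q}/n$.  By balance, the number of steps
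  from $p$ to~$q$ among the first~$n$ is $nf_n(p)M(p,q) + o(n)$.  The numbers
  of steps entering and leaving~$q$ differ by at most one, so
  $f_nM - f_n \to 0$.  Let $R$ be the strongly connected component in which
  the run ends.  Any limit point~$f$ of $(f_n)$ is a probability vector that
  vanishes outside~$R$ and satisfies $fM = f$.  Since
  $f(q) \ge f(p)M(p,q)$, no transition leaves the support of~$f$.  This
  support is therefore all of~$R$, the component~$R$ is recurrent, and
  $f = \pi$ on~$R$.  So $(f_n)$ converges to this vector.  The visited states
  outside~$R$ lead to~$R$, so $\pi$ vanishes on them, as does~$f$.
\end{proof}

It follows that every transition of a balanced run has a limiting frequency.
Balance is thus the same as the \emph{fairness for edges} of~\cite{ABC}.

\subsection{Selecting and shuffling}

A state of a transducer is \emph{copying} if each transition leaving it
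writes the symbol it reads.  It is \emph{silent} if these transitions write
nothing.

\begin{definition}
  An \emph{oblivious selector} is a two-tape transducer in which each state
  of~$Q_1$ is copying or silent, and each state of~$Q_2$ is silent.  For
  $A = B$, a \emph{shuffler} is a two-tape transducer in which every state is
  copying.
\end{definition}

One lemma covers both kinds of machine.  It does not assume that $x$ and~$y$
are normal.

\begin{lemma} \label{lem:copy}
  If an oblivious selector or a shuffler writes an infinite word~$z$ on a
  balanced pair $(x,y)$, then $z$ is normal.
\end{lemma}

\begin{proof}
  Let $m$ be the number of symbols written in the first $n$ steps.  Some
  copying state is visited infinitely often.  By Lemma~\ref{lem:fair} it is
  recurrent and has positive frequency, so $n = O(m)$.

  Cut $z[1..m]$ into blocks of a fixed length~$\ell$, the last one possibly
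  shorter, and let $N_w$ be the number of blocks that begin with~$w$.
  Consider the automaton with states $(q,w)$, $|w| < \ell$, that follows the
  transducer and stores in~$w$ the part of the current block already written.
  Then $N_{wa}$ is the number of its first $n$ steps that read~$a$ at a state
  $(q,w)$ with $q$ copying.  Its run is balanced, so
  $N_{wa} - N_{wa'} = o(m)$ for all $a,a' \in A$.  Moreover
  $\sum_a N_{wa} = N_w + O(1)$ and $N_{\emptyword} = m/\ell + O(1)$.
  Induction on~$|w|$ gives $N_w = |A|^{-|w|}\,m/\ell + o(m)$ for
  $|w| \le \ell$.  Since $m$ takes every positive value, $z$ is normal.
\end{proof}

\section{Proof of the Characterization Theorem} \label{sec:proof}

In this section $x$ and~$y$ are normal.  We add a fifth statement to the four
of Theorem~\ref{thm:charac}:
\begin{enumerate}
\item[(B)] The pair $(x,y)$ is balanced.
\end{enumerate}
We prove (1)~$\Rightarrow$~(B)~$\Rightarrow$~(2)~$\Rightarrow$~(1), then
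(B)~$\Leftrightarrow$~(3) and (B)~$\Leftrightarrow$~(4).  All five statements
are symmetric in $x$ and~$y$.  Statements (3) and~(4) concern the outputs
that are defined.  It makes no difference whether runs that are not
exhaustive are admitted in (2)--(4): the implications from~(B) cover these
runs, and the converses need only exhaustive ones.

\subsection{From independence to fairness and back}

\begin{lemma}[Exchange Lemma] \label{lem:exchange}
  \leavevmode
  \begin{enumerate}[(a)] \itemsep0cm
  \item If $\rho(x/y) = 1$, every exhaustive run on $(x,y)$ is balanced at
    the states reading~$x$.
  \item The run of a one-tape automaton on a normal word is balanced.
  \item Every run on $(x,y)$ that is not exhaustive is balanced.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $\gamma$ be the run, and let $\tau$ and~$\tau'$ leave the same
  state of~$Q_1$, reading distinct symbols $a$ and~$a'$.  Make the states
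  of~$Q_1$ copying and those of~$Q_2$ silent, and then exchange two outputs:
  $\tau$ writes~$a'$ and $\tau'$ writes~$a$.  The resulting
  transducer~$\mathcal{T}$ is a compressor.  Indeed, its run can be retraced
  from the second input and the output, because the next symbol of the former
  determines the transition at a state of~$Q_2$, and the next symbol of the
  latter determines it at a state of~$Q_1$.

  The word $\tilde{x} = \mathcal{T}(x,y)$ is simply normal.  Otherwise
  Proposition~\ref{pro:classical} gives a one-tape compressor~$\mathcal{D}$
  with $\rho_{\mathcal{D}}(\tilde{x}) < 1$.  Feeding each symbol written
  by~$\mathcal{T}$ directly to~$\mathcal{D}$ gives a two-tape
  compressor~$\mathcal{C}$, whose states are pairs of states.  Since
  $\mathcal{T}$ writes one symbol for each symbol of~$x$, we get
  $\rho_{\mathcal{C}}(x/y) = \rho_{\mathcal{D}}(\tilde{x}) < 1$, a
  contradiction.

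  Suppose that the first $n$ steps of~$\gamma$ read $m \le n$ symbols of~$x$.
  The words $x$ and~$\tilde{x}$ differ only where $\tau$ or~$\tau'$ is used,
  and both are simply normal.  Therefore
  \[
    \occ{\gamma[1..n]}{\tau} - \occ{\gamma[1..n]}{\tau'}
    = \occ{x[1..m]}{a} - \occ{\tilde{x}[1..m]}{a} = o(n).
  \]

  (b) Delete the second tape from the proof of~(a).  The hypothesis becomes
  $\rho(x) = 1$, which holds for every normal word by
  Proposition~\ref{pro:classical}.

  (c) From some step on, the run reads only one word, say~$x$.  From there it
  coincides with the run on~$x$ of a one-tape automaton, which skips the
  prefix already read and then follows the given automaton, the states
  of~$Q_2$ being turned into sinks.  Apply~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charac}, (1) implies (B) and (B) implies (2)]
  If (1) holds, then $\rho(x/y) = \rho(y/x) = 1$.  Exhaustive runs are
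  balanced by Lemma~\ref{lem:exchange}(a), applied to each tape in turn, and
  the other runs are balanced by Lemma~\ref{lem:exchange}(c).  The second
  implication is Lemma~\ref{lem:fair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charac}, (2) implies (1)]
  Let $\mathcal{C}$ be a compressor whose run~$\gamma$ on $(x,y)$ is
  accepting.  By symmetry it suffices to show that
  $\rho_{\mathcal{C}}(x/y) \ge 1$.  By storing in the state the word written
  by the last transition, we may assume that all transitions entering a
  state~$q$ have the same output length~$c(q)$.

  By~(2), the run~$\gamma$ is fair.  So it ends in a recurrent component~$R$
  and visits all of~$R$.  Put
  \[
    \alpha = \sum_{q \in R \cap Q_1} \pi(q),
    \qquad
    \beta = \sum_{q \in R} \pi(q)\,c(q).
  \]
  In $n$ steps, $\gamma$ reads $\alpha n + o(n)$ symbols of~$x$ and writes a
  word of length $\beta n + o(n)$.  As it reads all of~$x$, the component~$R$
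  meets~$Q_1$, so $\alpha > 0$.  Hence
  $\rho_{\mathcal{C}}(x/y) = \beta/\alpha$.

  To compare $\alpha$ and~$\beta$ we no longer need $x$ and~$y$.  Draw a
  state of~$R$ according to~$\pi$ and run the Markov chain for $n$ steps.
  The resulting run $p \trans{u,v|w} q$ stays in~$R$, so it belongs to the
  set~$\Gamma_n$ of Lemma~\ref{lem:kraft}.  Its probability is
  $\pi(p)\,|A|^{-|u|}\,|B|^{-|v|}$.  The state at each step has
  distribution~$\pi$, so $\E|u| = \alpha n$ and $\E|w| = \beta n$.  By
  Jensen's inequality and Lemma~\ref{lem:kraft},
  \[
    |A|^{(\alpha-\beta)n}
    \;\le\; \E\bigl(|A|^{|u|-|w|}\bigr)
    \;\le\; \sum_{\Gamma_n} |B|^{-|v|}\,|A|^{-|w|}
    \;\le\; P(n).
  \]
  This holds for all~$n$ and $P$ is a polynomial, so $\beta \ge \alpha$.
\end{proof}

\subsection{From balance to selecting and back}

\begin{proof}[Proof of Theorem~\ref{thm:charac}, (B) is equivalent to (3)]
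  Lemma~\ref{lem:copy} shows that (B) implies~(3).  Assume~(3).  By
  Lemma~\ref{lem:exchange}(c), we need only check that an exhaustive
  run~$\gamma$ is balanced at each state~$p$ that it visits infinitely often.
  By symmetry, let $p \in Q_1$.  Make $p$ copying and all other states
  silent.  This is an oblivious selector, and its output lists the symbols
  that $\gamma$ reads at~$p$.  The output is simply normal by~(3), so
  $\gamma$ is balanced at~$p$.
\end{proof}

\subsection{From balance to shuffling and back}

\begin{proof}[Proof of Theorem~\ref{thm:charac}, (B) is equivalent to (4)]
  Let $A = B$.  Lemma~\ref{lem:copy} shows that (B) implies~(4).  Assume~(4).
  Again we need only consider an exhaustive run~$\gamma$.  Making every state
  copying gives a shuffler, whose output~$z$ is normal by~(4).  Forgetting
  which tape each state reads gives a one-tape automaton, whose run on~$z$
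  is~$\gamma$.  By Lemma~\ref{lem:exchange}(b), $\gamma$ is balanced.
\end{proof}

This completes the proof of Theorem~\ref{thm:charac}.

\section{An algorithm for an independent pair} \label{sec:algorithm}

We use the method of conditional expectations, as Pulari~\cite{Pulari} does
to obtain a polynomial-time algorithm.  We do not aim at efficiency.  Because
balance involves only single transitions, a second moment is the only
estimate needed.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
  Enumerate the triples $(\mathcal{A}_i,\tau_i,\tau'_i)$, $i \ge 1$, made of
  a two-tape automaton with $B = A$ and two transitions leaving the same
  state.  Put
  $D_{i,n}(x,y) = \occ{\gamma[1..n]}{\tau_i} - \occ{\gamma[1..n]}{\tau'_i}$,
  where $\gamma$ is the run of~$\mathcal{A}_i$ on $(x,y)$.  On a uniformly
  random pair, each step reads a fresh uniform symbol.  The increments
  of~$D_{i,n}$ thus have conditional mean~$0$ and absolute value at most~$1$,
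  so $\E(D_{i,n}^2) \le n$.  Hence
  \[
    \Phi = \sum_{i,m \ge 1} 2^{-i}\,\bigl(D_{i,m^2}/m^2\bigr)^2
    \quad\text{satisfies}\quad
    \E\,\Phi \le \sum_{i,m \ge 1} 2^{-i}m^{-2} < 2.
  \]

  For $u,v \in A^j$, let $\varphi(u,v)$ be the mean of~$\Phi$ over the pairs
  that extend $(u,v)$.  The term $(i,m)$ of~$\Phi$ depends only on the first
  $m^2$ symbols of each word, and it contributes at most
  $|A|^{2j}2^{-i}m^{-2}$ to this mean.  So $\varphi(u,v)$ can be computed to
  any precision.  As it is the average of the numbers $\varphi(ua,vb)$, we
  can find symbols $a,b$ with $\varphi(ua,vb) < \varphi(u,v) + 2^{-j}$.  The
  algorithm repeats this step, starting from $(\emptyword,\emptyword)$.  It
  computes a pair $(x,y)$ with $\varphi(x[1..j],y[1..j]) < 4$ for all~$j$.

  Each finite partial sum of $\Phi(x,y)$ is determined by long enough
  prefixes, so $\Phi(x,y) \le 4$.  Thus $D_{i,m^2}(x,y) = o(m^2)$ for
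  each~$i$.  Since $|D_{i,n} - D_{i,m^2}| \le 2m$ for $m^2 \le n < (m+1)^2$,
  we get $D_{i,n}(x,y) = o(n)$, and $(x,y)$ is balanced.  Apply
  Lemma~\ref{lem:copy} to the selector that copies its whole first input, on
  $(x,y)$ and on $(y,x)$.  It shows that $x$ and~$y$ are normal.  They are
  finite-state independent because (B) implies~(1).
\end{proof}

\section{Open problems} \label{sec:open}

Of the four problems posed in~\cite{ABC}, the two about constructions are
treated in~\cite{Pulari}.  The present proof does not settle the other two.
\begin{enumerate} \itemsep0cm
\item Does Theorem~\ref{thm:charac} have a version for non-deterministic
  automata?  Determinism is used above to attach a Markov chain to an
  automaton and to undo the exchange of symbols.
\item Can independence of normal words be described without automata?
  Balance is a condition on frequencies, but it still quantifies over all
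  automata.
\end{enumerate}

\end{document}
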